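\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xx}{{\bm{x}}}
\newcommand{\yy}{{\bm{y}}}
\newcommand{\zz}{{\bm{z}}}
\newcommand{\hh}{{\bm{h}}}
\newcommand{\nn}{{\bm{n}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\GG}{{\bm{G}}}
\newcommand{\VV}{{\bm{V}}}
\newcommand{\into}{\int_\Omega}
\newcommand{\intpo}{\int_{\partial\Omega}}
\newcommand{\Rd}{R_\delta}
\newcommand{\bRd}{\bar{R}_\delta}
\newcommand{\bbRd}{\bar{\bar{R}}_\delta}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}

\title{A short proof of second order convergence for a nonlocal diffusion model with Dirichlet boundary condition}
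\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meng and Shi introduced a nonlocal model for the Dirichlet problem of the Poisson equation and proved that it converges uniformly with second order in the horizon. In this paper, we give a short proof of their theorem. One integration by parts yields an exact formula for the nonlocal operator, valid up to the boundary. Applied to a quadratic polynomial, the formula gives well-posedness and the maximum principle. Applied to the local solution, it gives the truncation error. The resulting error constant does not depend on the kernel.
\end{abstract}

\section{Introduction}

Nonlocal models, which are widely used in peridynamics, anomalous diffusion and data analysis, replace derivatives by integrals over a neighbourhood of size $\delta$; see \cite{Du}. The basic example is
\begin{equation}\label{eq:operator}
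\mathcal{L}_\delta v(\xx)=\frac{1}{\delta^2}\into \Rd(\xx,\yy)\,(v(\xx)-v(\yy))\dd\yy,
\end{equation}
where $\Rd$ is a radial kernel supported in $|\xx-\yy|\le 2\delta$. Away from $\partial\Omega$, it agrees with $-\Delta v$ up to $O(\delta^2)$. The difficulty is to keep this accuracy for a boundary value problem such as
\begin{equation}\label{eq:poisson}
-\Delta u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega.
\end{equation}

Several second order boundary treatments are known. You, Lu, Trask and Yu \cite{YLTY} handle Neumann conditions in two dimensions. For Dirichlet conditions, Lee and Du \cite{LD} extrapolate the data with a nonlocal gradient, and Zhang and Shi \cite{ZS} add curvature corrections to the point integral method \cite{LSS,SS}. More recently, Han, Scott and Tian \cite{HST} obtained optimal energy and $L^2$ rates for models with exterior data, and for models whose horizon shrinks at the boundary.

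This paper concerns the model of Meng and Shi \cite{MS}, in which $g$ is imposed by a boundary penalty with weight $1/\mu(\xx)$. The choice $\mu=\delta$ gives first order convergence in $L^\infty$, and has since been used for high dimensional computation \cite{CS}. The main theorem of \cite{MS} says that the $L^\infty$ error is $O(\delta^2)$ when $\mu$ is a truncated distance to the boundary.

The only proof of this theorem that we know is the original one, which compares the truncation error with a barrier. The truncation error is computed from a Taylor expansion of $u$ with fourth order remainder and four integrations by parts in $\Omega$. A further integration by parts on $\partial\Omega$ brings in the Laplace--Beltrami operator. The barrier solves an auxiliary Poisson problem, so one needs $C^4$ elliptic regularity up to the boundary, together with a uniform lower bound on the mass of the kernel. Solvability is a separate argument, based on the Lax--Milgram theorem and coercivity estimates from \cite{WS}.

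Our proof keeps the comparison strategy of \cite{MS}, but obtains its ingredients from one exact formula (Lemma \ref{lem:identity}). Write $v(\yy)-v(\xx)=(\yy-\xx)\cdot\GG_v$, where $\GG_v$ is the mean of $\nabla v$ on the segment from $\xx$ to $\yy$, and integrate by parts once. For a quadratic polynomial, the formula shows at once that it is a barrier, and this barrier also yields solvability. For the local solution, the boundary flux and the penalty contain the same factor $\GG_u$ and merge into one term. That term is small because a radial kernel is invariant under rotations. The proof uses no elliptic regularity, surface differential operators, coercivity or quantitative kernel estimates.

Several of these tools are borrowed. Integration by parts against a primitive of the kernel underlies the point integral method \cite{LSS,SS}. At interior points, it was combined with averaging along segments by Radu, Toundykov and Trageser \cite[Section 5]{RTT}. Quadratic barriers go back to Gerschgorin's analysis of finite differences \cite{Ger}, and the passage from a strict positive supersolution to a positive inverse is familiar from $M$-matrices \cite[Chapter 6]{BP}. Testing with an infinitesimal rotation is the usual derivation of a torque balance. Our contribution is to retain the boundary term in the segment formula and to use it in the way just described.

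Section \ref{sec:models} recalls the models and states the theorems. Section \ref{sec:maximum} derives the exact formula, and from it the maximum principle and well-posedness. Convergence is proved in Section \ref{sec:convergence}, with one short computation deferred to Appendix \ref{app:moments}. Section \ref{sec:discussion} contains closing remarks.

\section{Nonlocal Models}\label{sec:models}

We work under the following hypotheses.

\begin{assumption}\label{assumption}\leavevmode
\begin{itemize}
\item Domain: $\Omega\subset\RR^n$ is a bounded domain with smooth boundary ($C^4$ is enough).
\item Kernel: $R:[0,\infty)\to[0,\infty)$ is continuous on $[0,1]$, vanishes on $(1,\infty)$, and is not identically zero.
\end{itemize}
\end{assumption}

Every kernel admitted in \cite{MS} is of this kind. Put
\[
\bar R(r)=\int_r^\infty R(t)\dd t,\qquad
\bar{\bar R}(r)=\int_r^\infty \bar R(t)\dd t,\qquad
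\Rd(\xx,\yy)=\alpha_n\delta^{-n}R\left(\frac{|\xx-\yy|^2}{4\delta^2}\right),
\]
and rescale $\bar R,\bar{\bar R}$ to $\bRd,\bbRd$ in the same way. The common constant $\alpha_n$ is fixed by $\int_{\RR^n}\bRd(\xx,\yy)\dd\yy=1$. We write $\nn$ for the outer unit normal and $d(\xx)$ for the distance from $\xx$ to $\partial\Omega$.

Besides the divergence theorem, we use two standard facts about $\Omega$. First, there is $\kappa=\kappa(\Omega)$ such that
\begin{equation}\label{eq:geometry}
|\nn(\yy)-\nn(\zz)|\le\kappa|\yy-\zz|,\qquad
|(\yy-\zz)\cdot\nn(\zz)|\le\kappa|\yy-\zz|^2,\qquad \yy,\zz\in\partial\Omega.
\end{equation}
For nearby points this holds because the compact set $\partial\Omega$ is locally a $C^2$ graph, and for the other pairs it holds after enlarging $\kappa$. Second, every $u\in C^4(\bar\Omega)$ has an extension to $\RR^n$, again denoted by $u$, with $\norm{u}_{C^4(\RR^n)}\le C(\Omega)\norm{u}_{C^4(\bar\Omega)}$ \cite[Lemma 6.37]{GT}. The extension is needed only because a segment joining two points of $\bar\Omega$ may leave $\bar\Omega$.

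Let $\delta>0$, and let $\mu\in C(\bar\Omega)$ satisfy $0<\mu\le2\delta$. The model of \cite{MS} reads
\begin{equation}\label{eq:model}
\mathcal{L}_\delta u_\delta(\xx)+\frac{2}{\mu(\xx)}\intpo\bRd(\xx,\yy)\,(u_\delta(\xx)-g(\yy))\dd S_\yy
=\into\bRd(\xx,\yy)f(\yy)\dd\yy,\qquad\xx\in\Omega.
\end{equation}
We denote the two masses of the kernel and the operator of the model by
\[
m(\xx)=\into\bRd(\xx,\yy)\dd\yy,\qquad
s(\xx)=\intpo\bRd(\xx,\yy)\dd S_\yy,\qquad
Lv=\mathcal{L}_\delta v+\frac{2s}{\mu}\,v.
\]
Both $m$ and $s$ are continuous on $\bar\Omega$. We have $m>0$ since $\bar R(0)>0$, while $s\ge0$, with $s=0$ wherever $d\ge2\delta$.

\begin{theorem}\label{thm:wellposed}
The operator $L$ is a bijection of $C(\bar\Omega)$, and $Lv\ge0$ implies $v\ge0$. For all $f\in L^2(\Omega)$ and $g\in L^2(\partial\Omega)$, equation \eqref{eq:model} has exactly one solution in $L^2(\Omega)$, and this solution belongs to $C(\bar\Omega)$.
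\end{theorem}

\subsection{First order nonlocal model}

A constant weight gives the first order estimate of \cite{MS}.

\begin{theorem}\label{thm:first}
Let $u\in C^4(\bar\Omega)$ solve \eqref{eq:poisson}, and let $u_\delta$ solve \eqref{eq:model} with $\mu=\delta\le1$. Then, with $C$ depending only on $\Omega$,
\[
\max_{\bar\Omega}|u-u_\delta|\le C\delta\,\norm{u}_{C^4(\bar\Omega)}.
\]
\end{theorem}

\subsection{Second order nonlocal model}

The main theorem of \cite{MS} concerns the weight
\begin{equation}\label{eq:mu}
\mu(\xx)=\min\{2\delta,\max\{\delta^2,d(\xx)\}\}.
\end{equation}
We prove it for every $\delta>0$, with a constant independent of the kernel.

\begin{theorem}\label{thm:second}
Let $u\in C^4(\bar\Omega)$ solve \eqref{eq:poisson}, and let $u_\delta$ solve \eqref{eq:model} with the weight \eqref{eq:mu}. Then, with $C$ depending only on $\Omega$,
\[
\max_{\bar\Omega}|u-u_\delta|\le C\delta^2\,\norm{u}_{C^4(\bar\Omega)}.
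\]
\end{theorem}

\section{Maximum principle}\label{sec:maximum}

In the integrals below, $\xx\in\bar\Omega$ is fixed and $\yy$ is the variable. We omit the arguments of the kernels and write
\[
\hh=\yy-\xx,\qquad \nn=\nn(\yy).
\]
The functions $\mu,d,m,s$ are always evaluated at $\xx$. Only points with $|\hh|\le2\delta$ contribute.

The kernel $\bRd$ is Lipschitz, and $\nabla_\yy\bRd=-\Rd\,\hh/(2\delta^2)$ almost everywhere. So for every $C^1$ vector field $\VV(\yy)$, the divergence theorem for $\bRd\VV$ gives
\begin{equation}\label{eq:gauss}
-\frac{1}{2\delta^2}\into\Rd\,\hh\cdot\VV\dd\yy
=\intpo\bRd\,\VV\cdot\nn\dd S_\yy-\into\bRd\dv\VV\dd\yy.
\end{equation}

\begin{lemma}\label{lem:identity}
For $v\in C^2(\RR^n)$, let $\GG_v(\yy)=\int_0^1\nabla v(\xx+t\hh)\dd t$. Then $v(\yy)-v(\xx)=\hh\cdot\GG_v$ and
\begin{equation}\label{eq:identity}
\mathcal{L}_\delta v(\xx)=2\intpo\bRd\,\GG_v\cdot\nn\dd S_\yy-\into\bRd\int_0^1 2t\,\Delta v(\xx+t\hh)\dd t\dd\yy.
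\end{equation}
\end{lemma}

\begin{proof}
The first claim is the fundamental theorem of calculus. For the second, take $\VV=2\GG_v$ in \eqref{eq:gauss} and note that $\dv\GG_v=\int_0^1t\,\Delta v(\xx+t\hh)\dd t$.
\end{proof}

The lemma provides an explicit barrier. Let $\rho=\max_{\xx\in\bar\Omega}|\xx|$ and
\[
w(\xx)=1+4\rho\delta+\rho^2-|\xx|^2.
\]
Then $\Delta w=-2n$ and $\GG_w=-(\xx+\yy)$. On $\bar\Omega$ we have $w\ge1+4\rho\delta$ and $\mu|\xx+\yy|\le4\rho\delta$. Hence
\begin{equation}\label{eq:barrier}
Lw(\xx)=2n\,m+\frac{2}{\mu}\intpo\bRd\,\bigl(w(\xx)-\mu\,(\xx+\yy)\cdot\nn\bigr)\dd S_\yy
\ \ge\ m+\frac{s}{\mu}\ >\ 0.
\end{equation}

\subsection{Proof of well-posedness (Theorem \ref{thm:wellposed})}

Write $Lv=av-Kv$, where
\[
Kv(\xx)=\frac{1}{\delta^2}\into\Rd\,v(\yy)\dd\yy,\qquad a=K1+\frac{2s}{\mu}.
\]
The operator $K$ preserves nonnegativity, and it maps $L^1(\Omega)$ into $C(\bar\Omega)$ by dominated convergence. By \eqref{eq:barrier}, $aw>Kw\ge0$ on the compact set $\bar\Omega$. Therefore $a>0$, and $Kw\le\theta aw$ for some $\theta<1$. It follows that $a^{-1}K$ has norm at most $\theta$ on $C(\bar\Omega)$ equipped with the norm $\max_{\bar\Omega}(|v|/w)$. Thus $L$ is invertible, with
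\[
L^{-1}b=\sum_{k=0}^\infty(a^{-1}K)^k(b/a),
\]
and this sum is nonnegative when $b$ is.

Equation \eqref{eq:model} has the form $Lu_\delta=b$ with $b=\into\bRd f\dd\yy+\frac{2}{\mu}\intpo\bRd\,g\dd S_\yy\in C(\bar\Omega)$, so it has exactly one continuous solution. Any solution in $L^2(\Omega)$ equals $(b+Ku_\delta)/a$ and is therefore continuous. \qed

\begin{corollary}\label{cor:compare}
If $v\in C(\bar\Omega)$ and $|Lv|\le\varepsilon\,(m+s/\mu)$ on $\bar\Omega$ for a constant $\varepsilon$, then $|v|\le\varepsilon\,(1+4\rho\delta+\rho^2)$.
\end{corollary}

\begin{proof}
By \eqref{eq:barrier}, $L(\varepsilon w\pm v)\ge0$. Hence $|v|\le\varepsilon w$.
\end{proof}

\section{Proof of convergence (Theorems \ref{thm:first} and \ref{thm:second})}\label{sec:convergence}

We need two first moments of the kernel.

\begin{lemma}\label{lem:moments}
For every $\xx\in\bar\Omega$,
\[
\left|\into\bRd\,\hh\dd\yy\right|\le2\delta^2s,\qquad
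\left|\intpo\bRd\,(\hh-d\,\nn)\dd S_\yy\right|\le24\kappa\,\delta^2s.
\]
\end{lemma}

Each bound takes one application of the divergence theorem; see Appendix \ref{app:moments}.

By linearity we may assume $\norm{u}_{C^4(\bar\Omega)}\le1$. Extend $u$ to $\RR^n$ as in Section \ref{sec:models}, and let $e_\delta=u-u_\delta$. All constants below, including those in $O(\cdot)$, depend only on $\Omega$. For $\yy\in\Omega$ we have $f(\yy)=-\Delta u(\yy)$, and for $\yy\in\partial\Omega$ we have $u(\xx)-g(\yy)=-\hh\cdot\GG_u$. So \eqref{eq:model} and \eqref{eq:identity} give the truncation error exactly:
\begin{equation}\label{eq:error}
\begin{aligned}
Le_\delta(\xx)={}&\into\bRd\left(\Delta u(\yy)-\int_0^12t\,\Delta u(\xx+t\hh)\dd t\right)\dd\yy\\
&+\frac{2}{\mu}\intpo\bRd\,\GG_u\cdot(\mu\nn-\hh)\dd S_\yy.
\end{aligned}
\end{equation}
On the support of the kernel we have $|\mu\nn-\hh|\le4\delta$ and, for $0\le t\le1$,
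\[
\Delta u(\xx+t\hh)=\Delta u(\xx)+t\,\hh\cdot\nabla\Delta u(\xx)+O(\delta^2),\qquad
\GG_u=\nabla u(\xx)+O(\delta).
\]
Substituting into \eqref{eq:error}, we find
\[
Le_\delta(\xx)=\frac13\nabla\Delta u(\xx)\cdot\into\bRd\,\hh\dd\yy
+\frac{2}{\mu}\nabla u(\xx)\cdot\intpo\bRd\,(\mu\nn-\hh)\dd S_\yy
+O(\delta^2)\left(m+\frac{s}{\mu}\right).
\]
Suppose that $\delta\le1$, so that $s\le2s/\mu$. Writing $\mu\nn-\hh=(\mu-d)\nn-(\hh-d\,\nn)$ and using Lemma \ref{lem:moments}, we get
\[
|Le_\delta|\le C\delta^2\left(m+\frac{s}{\mu}\right)+C\,|\mu-d|\,\frac{s}{\mu}.
\]
Since $s=0$ where $d\ge2\delta$, Corollary \ref{cor:compare} yields
\begin{equation}\label{eq:general}
\max_{\bar\Omega}|e_\delta|\le C\Bigl(\delta^2+\sup_{d(\xx)<2\delta}|\mu(\xx)-d(\xx)|\Bigr).
\end{equation}
For $\mu=\delta$ the supremum is at most $\delta$, which proves Theorem \ref{thm:first}. The weight \eqref{eq:mu} satisfies $d\le\mu\le d+\delta^2$ wherever $d<2\delta$, which proves Theorem \ref{thm:second} for $\delta\le1$.

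For $\delta>1$ no cancellation is needed. Formula \eqref{eq:error} gives $|Le_\delta|\le C\delta\,(m+s/\mu)$ directly, and Corollary \ref{cor:compare} gives $|e_\delta|\le C\delta^2$. \qed

\section{Discussion and Conclusion}\label{sec:discussion}

We have derived the solvability, the maximum principle and both $L^\infty$ rates of the Meng--Shi model from formula \eqref{eq:identity} and two first moments of the kernel. Estimate \eqref{eq:general} also explains the choice of weight: any admissible $\mu$ that equals $d+O(\delta^2)$ in the boundary layer gives second order. The $H^1$ estimates in \cite{MS} for the first order model are separate results, which we neither use nor reprove.

Formula \eqref{eq:error} shows, moreover, that no weight gives more than second order. For $u=|\xx|^4$ and $d(\xx)>2\delta$, it reads $Le_\delta=2(n+2)\int_{\RR^n}\bRd|\hh|^2\dd\yy=c\delta^2$, where $c>0$ depends only on $n$ and $R$. Fix $\varphi\in C_c^\infty(\Omega)$ with integral $1$, and let $2\delta$ be smaller than the distance from its support to $\partial\Omega$. Then $|L\varphi|\le\norm{\Delta\varphi}_\infty$ by \eqref{eq:identity}. Since $L$ is symmetric,
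\[
c\delta^2=\into\varphi\,Le_\delta\dd\xx=\into e_\delta\,L\varphi\dd\xx\le\norm{\Delta\varphi}_\infty\norm{e_\delta}_{L^1(\Omega)}.
\]

\appendix

\section{Proof of Lemma \ref{lem:moments}}\label{app:moments}

The first bound is obtained as in \cite{MS}. Since $\bar R$ is nonincreasing and vanishes beyond $1$, we have $0\le\bar{\bar R}\le\bar R$. As $\bRd\,\hh=-2\delta^2\nabla_\yy\bbRd$, the divergence theorem gives
\[
\left|\into\bRd\,\hh\dd\yy\right|=2\delta^2\left|\intpo\bbRd\,\nn\dd S_\yy\right|\le2\delta^2s.
\]

For the second bound, let $\zz\in\partial\Omega$ be a point nearest to $\xx$ and let $\bnu=\nn(\zz)$, so that $\zz=\xx+d\,\bnu$. For a constant vector $\bxi$, the infinitesimal rotation $\VV=(\bxi\cdot\hh)\bnu-(\bnu\cdot\hh)\bxi$ satisfies $\hh\cdot\VV=0$ and $\dv\VV=0$. By \eqref{eq:gauss}, $\intpo\bRd\,\VV\cdot\nn\dd S_\yy=0$. Since $\bxi$ is arbitrary,
\[
\intpo\bRd\,\bigl((\bnu\cdot\nn)\,\hh-(\bnu\cdot\hh)\,\nn\bigr)\dd S_\yy=\bm{0}.
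\]
Subtracting this identity and using $\bnu\cdot\hh-d=\bnu\cdot(\yy-\zz)$, we obtain
\[
\intpo\bRd\,(\hh-d\,\nn)\dd S_\yy
=\intpo\bRd\,\Bigl[(1-\bnu\cdot\nn)\,\hh+\bigl(\bnu\cdot(\yy-\zz)\bigr)\,\nn\Bigr]\dd S_\yy.
\]
For $\yy\in\partial\Omega$ in the support of the kernel, $|\yy-\zz|\le|\hh|+d\le2|\hh|\le4\delta$. By \eqref{eq:geometry},
\[
|1-\bnu\cdot\nn|\le|\bnu-\nn|\le4\kappa\delta,\qquad |\bnu\cdot(\yy-\zz)|\le16\kappa\delta^2.
\]
The vector in square brackets therefore has length at most $24\kappa\delta^2$. \qed

\begin{thebibliography}{99}

\bibitem{BP}
A.~Berman and R.~J. Plemmons.
\emph{Nonnegative Matrices in the Mathematical Sciences}.
SIAM, Philadelphia, 1994.

\bibitem{CS}
Z.~Cai and Z.~Shi.
ND-TNN: Tensor-neural-network approximation for high-dimensional nonlocal diffusion models.
arXiv:2606.08685, 2026.

\bibitem{Du}
Q.~Du.
\emph{Nonlocal Modeling, Analysis, and Computation}.
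SIAM, Philadelphia, 2019.

\bibitem{Ger}
S.~Gerschgorin.
Fehlerabsch\"atzung f\"ur das Differenzenverfahren zur L\"osung partieller Differentialgleichungen.
\emph{Z. Angew. Math. Mech.}, 10:373--382, 1930.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, Berlin, second edition, 1983.

\bibitem{HST}
Z.~Han, J.~Scott, and X.~Tian.
On optimal convergence rates for parametrized variational problems with applications to nonlocal models.
arXiv:2611.09011, 2026.

\bibitem{LD}
H.~Lee and Q.~Du.
Second order accurate Dirichlet boundary conditions for linear nonlocal diffusion problems.
\emph{Commun. Math. Sci.}, 20, 2022.

\bibitem{LSS}
Z.~Li, Z.~Shi, and J.~Sun.
Point integral method for solving Poisson-type equations on manifolds from point clouds with convergence guarantees.
\emph{Commun. Comput. Phys.}, 22:228--258, 2017.

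\bibitem{MS}
Y.~Meng and Z.~Shi.
Maximum principle preserving nonlocal diffusion model with Dirichlet boundary condition.
arXiv:2310.01221, 2023.

\bibitem{RTT}
P.~Radu, D.~Toundykov, and J.~Trageser.
A nonlocal biharmonic operator and its connection with the classical analogue.
\emph{Arch. Ration. Mech. Anal.}, 223:845--880, 2017. arXiv:1410.3488.

\bibitem{SS}
Z.~Shi and J.~Sun.
Convergence of the point integral method for Poisson equation on point cloud.
arXiv:1403.2141, 2014.

\bibitem{WS}
T.~Wang and Z.~Shi.
A nonlocal diffusion model with $H^1$ convergence for Dirichlet boundary.
arXiv:2302.03441, 2023.

\bibitem{YLTY}
H.~You, X.~Y. Lu, N.~Trask, and Y.~Yu.
An asymptotically compatible approach for Neumann-type boundary condition on nonlocal problems.
arXiv:1908.03853, 2019.

\bibitem{ZS}
Y.~Zhang and Z.~Shi.
A second-order nonlocal approximation for manifold Poisson model with Dirichlet boundary.
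arXiv:2101.01016, 2021.

\end{thebibliography}

\end{document}
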